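\documentclass[aps,prl,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\par\noindent\emph{Proof.} }{\hfill$\square$\par\medskip}

\begin{document}

\title{Rotating Waves Far from Onset in a Modified Oregonator Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rotating waves of the Belousov--Zhabotinsky (BZ) reaction are routinely computed with the Oregonator. Khan and Dutta recently simulated them in a three-variable version that contains the hydrogen ion concentration $h$ explicitly. We prove that this model has rigidly rotating waves at their own rate and diffusion constants, for every $h$ with $0.106\le h\le0.39$. For each $m\ge1$, a wave with $m$-fold symmetry and a phase singularity exists on every no-flux disc larger than an explicit onset radius. The number of distinct waves grows at least linearly with the radius. The proof uses neither a small parameter nor a gauge symmetry. It rests on an integral identity that prevents a rotating wave from slowing down to a stationary pattern. We also locate the oscillatory threshold between $h=0.105$ and $h=0.106$, and prove global oscillation death for $h\le0.08$.
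\end{abstract}

\maketitle

\noindent Waves that turn around a phase singularity occur in heart muscle, in cell colonies and on catalytic surfaces. The BZ reaction is their best known laboratory example \cite{win}, and the Oregonator \cite{FN} is its standard model. Khan and Dutta \cite{KD} kept the acidity $h$ as a parameter of this model. Their simulations show rigidly rotating spirals at $h=0.3$, and then drift, breakup, target patterns and oscillation death as $h$ is lowered. Like most of what is known about Oregonator spirals \cite{KT}, these findings are not theorems.

Existence proofs for rotating waves have mostly relied on special structure. In $\lambda$--$\omega$ and Ginzburg--Landau systems, a gauge symmetry reduces the problem to an ordinary differential equation. This has given spirals on the plane \cite{plane} and global branches on discs and spheres \cite{Dai,GGK,Gha}. Without that symmetry, Scheel \cite{Sch} constructed spirals close to a Hopf bifurcation, and rotating waves are also known in the singular limit of strong competition \cite{SVZ}. The general theory of large spirals \cite{SS} takes their existence as a hypothesis.

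Global bifurcation theory \cite{AA,Fie,IMV,BKMR} needs no small parameter, but it yields alternatives. A branch of rotating waves may slow down and end on a stationary pattern, so the theory alone does not give a wave in a prescribed medium and vessel. This is a real obstacle, because the Oregonator does have stationary patterns for some parameters \cite{steady}.

In this manuscript we remove the obstacle under an explicit inequality that does not involve the vessel. A degree argument then shows that the branches of rotating waves continue to arbitrarily large vessels (Theorem~\ref{main}). The inequality holds at the constants of Ref.~\cite{KD} for all $h\le0.39$ (Theorem~\ref{acid}). To our knowledge, this is the first existence proof for Oregonator rotating waves on a disc at fixed parameter values, arbitrarily far from onset. No simulation is used.

\section{Model}

\subsection{Reaction--diffusion equations}

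The model of Ref.~\cite{KD} for bromous acid $u$, oxidized catalyst $v$ and bromide $w$ is
\begin{equation}\label{KD}
\begin{aligned}
u_t&=\epsilon^{-1}\left[\tfrac12wh^2-uwh+uh-qu^2\right]+D_u\nabla^2u,\\
v_t&=uh-v+D_v\nabla^2v,\\
w_t&=(\epsilon')^{-1}\left[-qwh^2-2quwh+2qfv\right]+D_w\nabla^2w,
\end{aligned}
\end{equation}
with no-flux boundary conditions. We allow any positive constants with $q<2$. The values used in Ref.~\cite{KD} are
\begin{equation}\label{par}
\epsilon=0.035,\quad \epsilon'=0.008,\quad f=0.9,\quad q=0.01,\quad (D_u,D_v,D_w)=(0.3,0.17,0.34).
\end{equation}

\subsection{Scaled form}

Put $U=qu/h$, $V=qv/h^2$, $W=w$, and $\nu=q/2$, $\alpha=h/\epsilon$, $\gamma=2h^2/\epsilon'$. Then $Y=(U,V,W)$ satisfies $Y_t=D\nabla^2Y+F(Y)$, where $D=\mathrm{diag}(D_u,D_v,D_w)$ and
\[
F(Y)=\big(\alpha[U(1-U)-(U-\nu)W],\ \ U-V,\ \ \gamma[fV-(U+\nu)W]\big).
\]
This is the classical three-variable Oregonator, so our general results apply to that model too. As is well known \cite{HM}, $F$ points weakly inward on every face of the box
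\[
\mathcal B=[\nu,1]\times[\nu,1]\times[0,f/(2\nu)].
\]
The only equilibrium $Y_*$ in $\mathcal B$ lies in its interior:
\[
U_*=V_*=\tfrac12\Big[1-f-\nu+\sqrt{(1-f-\nu)^2+4\nu(1+f)}\Big],\qquad W_*=\frac{fU_*}{U_*+\nu}.
\]
Write $X=Y-Y_*=(x,\eta,z)$ and
\[
y=U-\nu,\qquad y_*=U_*-\nu,\qquad p=U_*+W_*+\nu-1=\nu(1-\nu)/y_*>0.
\]
Subtracting the equilibrium relations gives the exact equations
\begin{equation}\label{dev}
\begin{aligned}
x_t&=D_u\nabla^2x-\alpha[px+y(x+z)],\\
\eta_t&=D_v\nabla^2\eta+x-\eta,\\
z_t&=D_w\nabla^2z-\gamma[(2\nu+y)z+W_*x-f\eta].
\end{aligned}
\end{equation}
All the nonlinearity is now in the coefficient $y$, which is nonnegative on $\mathcal B$.

The vessel is $\Omega_R=R\,\Omega_1$. Here $\Omega_1$ is a smooth bounded connected domain in two or three dimensions, invariant under rotation about an axis and lying within distance $1$ of it. Discs, annuli and balls are examples. Let $\theta$ be the angle about the axis. A profile $Y$, evaluated at angle $\theta+\omega t$, solves the model if
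\begin{equation}\label{rw}
\omega Y_\theta=D\nabla^2Y+F(Y)\ \text{ in }\Omega_R,\qquad \partial_{\mathbf n}Y=0\ \text{ on }\partial\Omega_R.
\end{equation}
A \emph{rotating wave} is a solution with values in $\mathcal B$, with $\omega>0$ and $Y_\theta\not\equiv0$. It has \emph{$m$-fold symmetry} if it has period $2\pi/m$ in $\theta$. We write $\|\cdot\|$ for the $L^2$ norm.

\section{Reduction to two variables}

The catalyst equation is linear, so $\eta$ can be eliminated without approximation. With $a=D_u/(\alpha D_v)$ and $b=D_w/(\gamma D_v)$, define
\[
A(\kappa)=p+a\kappa,\qquad B(\kappa)=2\nu+b\kappa,\qquad S(\kappa)=W_*-\frac{f}{1+\kappa}.
\]
Our hypothesis on the medium is that, for some $\ell>0$,
\begin{equation}\tag{N}
(\ell-2)^2a<4b\qquad\text{and}\qquad |S+\ell(\ell-2)A|<2\ell\sqrt{AB}\quad\text{for all }\kappa\ge0.
\end{equation}

\begin{lemma}\label{slow}
Assume (N). There is $c>0$, independent of the vessel, such that every nonconstant solution of (\ref{rw}) in $\mathcal B$ satisfies $|\omega|R\ge c$. In particular, $Y_*$ is the only stationary solution and the only axisymmetric solution in $\mathcal B$.
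\end{lemma}

\begin{proof}
Let $\mathsf A,\mathsf B,\mathsf S$ be the operators obtained by replacing $\kappa$ with the Neumann operator $-D_v\nabla^2$, and let $\mathsf K=(1-D_v\nabla^2)^{-1}$. The catalyst equation gives $\eta=\mathsf Kx-\omega\mathsf K\eta_\theta$. The other two equations become
\[
\mathsf Ax+y(x+z)=-\frac{\omega}{\alpha}x_\theta,\qquad
\mathsf Bz+\mathsf Sx+yz=-\frac{\omega}{\gamma}z_\theta-f\omega\mathsf K\eta_\theta .
\]
Multiply the first by $\ell^2x+\ell(\ell-2)z$ and the second by $z$, add, and integrate. The nonlinear terms form a perfect square, because
\[
(x+z)\big(\ell^2x+\ell(\ell-2)z\big)+z^2=\big(\ell x+(\ell-1)z\big)^2 .
\]
Since $\int xx_\theta=\int zz_\theta=0$, we obtain
\begin{equation}\label{id}
Q+\int y\,\big(\ell x+(\ell-1)z\big)^2=-\omega\int z\left[\frac{\ell(\ell-2)}{\alpha}x_\theta+f\mathsf K\eta_\theta\right].
\end{equation}
In a real orthonormal eigenbasis of $-D_v\nabla^2$, with eigenvalues $\kappa_j$, the first term is
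\[
Q=\sum_j\Big[\ell^2A\,x_j^2+\big(S+\ell(\ell-2)A\big)x_jz_j+B\,z_j^2\Big]_{\kappa=\kappa_j}.
\]
By (N), the form in brackets, divided by $1+\kappa$, is positive definite for every $\kappa\ge0$ and in the limit $\kappa\to\infty$. Hence $Q\ge c'(\|x\|^2+\|\nabla x\|^2+\|z\|^2)$, with $c'>0$ independent of the vessel.

On an eigenfunction proportional to $e^{in\theta}$, the coefficient of $\eta$ is that of $x$ divided by $1+\kappa+in\omega$. Therefore $\|\mathsf K\eta_\theta\|\le\|x_\theta\|\le R\|\nabla x\|$, and $x=0$ implies $\eta=0$. As $y\ge0$, identity (\ref{id}) gives
\[
c'\big(\|x\|^2+\|\nabla x\|^2+\|z\|^2\big)\le\left(\frac{\ell|\ell-2|}{\alpha}+f\right)|\omega|R\,\|\nabla x\|\,\|z\|.
\]
A nonconstant solution has $(x,z)\ne0$, and the bound follows. An axisymmetric solution also solves (\ref{rw}) with $\omega=0$, so it is constant.
\end{proof}

The opposite bounds are standard. The first is a version of Yorke's bound on periods \cite{Yor}.

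\begin{lemma}\label{fast}
Let $L$ be a Lipschitz constant of $F$ on $\mathcal B$, and let $d=\min(D_u,D_v,D_w)$. A rotating wave with $n$-fold symmetry satisfies $n\omega\le L$ and $n\le R\sqrt{L/d}$.
\end{lemma}

\begin{proof}
Let $\bar Y$ be the angular mean of $Y$, and put $Z=Y-\bar Y\neq0$. Then $n\|Z\|\le\|Z_\theta\|\le R\|\nabla Z\|$, and $F(\bar Y)$ is orthogonal to $Z$ and $Z_\theta$. Testing (\ref{rw}) with $Z_\theta$ gives $\omega\|Z_\theta\|^2\le L\|Z\|\|Z_\theta\|$. Testing with $Z$ gives $d\|\nabla Z\|^2\le L\|Z\|^2$. These imply the two bounds.
\end{proof}

\section{Generation of rotating waves}

\subsection{Onset}

Assume (N), and let $J=F'(Y_*)$. For a squared wavenumber $s\ge0$, put
\[
P_1=\alpha(y_*+p)+D_us,\qquad P_2=\gamma(y_*+2\nu)+D_ws,\qquad P_3=1+D_vs .
\]
The characteristic polynomial $\chi(\xi,s)=\det(\xi I+sD-J)$ is
\[
\chi=(\xi+P_3)\big[(\xi+P_1)(\xi+P_2)-\alpha\gamma y_*W_*\big]+\alpha\gamma y_*f=:\xi^3+c_2\xi^2+c_1\xi+c_0 .
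\]
Clearly $c_2>0$. Condition (N) gives
\[
S<2\ell(A+\sqrt{AB})-\ell^2A\le(\sqrt A+\sqrt B)^2\le (A+y_*)(B+y_*)/y_* .
\]
Hence, with $\kappa=D_vs$,
\begin{equation}\label{c0}
c_0(s)=\alpha\gamma(1+\kappa)\big[(A+y_*)(B+y_*)-y_*S\big]>0 .
\end{equation}
The Hurwitz determinant $H=c_2c_1-c_0$ equals
\begin{equation}\label{H}
H(s)=(P_1+P_2)\big[(P_1+P_3)(P_2+P_3)-\alpha\gamma y_*W_*\big]-\alpha\gamma y_*f .
\end{equation}
At a zero of $H$, both factors of the first term are positive and increasing, so $H'>0$ there.

Suppose that $H(0)<0$, which means that the stirred reaction has a linearly unstable equilibrium. Then $H$ has exactly one zero $s=k_c^2>0$. Put $\omega_c=\sqrt{c_0/c_2}$, evaluated at this zero. For real $\beta$,
\[
\chi(i\beta,s)=(c_0-c_2\beta^2)+i\beta(c_1-\beta^2).
\]
For $s,\beta\ge0$ this vanishes only at $(s,\beta)=(k_c^2,\omega_c)$, and there
\begin{equation}\label{jac}
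\det\frac{\partial(\mathrm{Re}\,\chi,\mathrm{Im}\,\chi)}{\partial(s,\beta)}=2\omega_c^2\,(c_2c_1'+c_2'c_1-c_0')=2\omega_c^2H'(k_c^2)>0 .
\end{equation}

For $n\ge1$, let $\mu_{n,1}\le\mu_{n,2}\le\cdots$ be the Neumann eigenvalues of $\Omega_1$ whose eigenfunctions are proportional to $e^{in\theta}$. The \emph{critical radii}
\[
R_{n,j}=\sqrt{\mu_{n,j}}\,/\,k_c
\]
form a discrete set. For the unit disc, $\sqrt{\mu_{n,j}}$ is the $j$th positive zero of the derivative of the Bessel function of order $n$.

\begin{theorem}\label{main}
Assume (N) and $H(0)<0$, and let $m\ge1$.
\begin{enumerate}
\item[(a)] The disc of radius $R$ carries a rotating wave with $m$-fold symmetry for every $R>R_{m,1}$. The same holds in any vessel $\Omega_R$ when $R>R_{m,1}$ is not a critical radius. These waves lie on a connected branch of solutions that leaves $Y_*$ at $R=R_{m,1}$.
\item[(b)] For each such wave there are levels $U_0,V_0$ and a circle about the axis along which the phase $\arg[(U-U_0)+i(V-V_0)]$ has a positive winding number divisible by $m$. On a disc, this circle encloses a phase singularity.
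\item[(c)] There is $c>0$ such that every sufficiently large disc carries at least $cR$ rotating waves with pairwise different rotational symmetry groups.
\end{enumerate}
\end{theorem}

\subsection{Continuation to large radii}

We prove (a) by treating $\lambda=(R,\omega)\in\Lambda=(0,\infty)^2$ as the bifurcation parameter. Steps 2--4 are a version of the known degree argument for circle actions \cite{IMV,BKMR,Gha}, given in full for completeness.

\medskip\noindent\emph{Step 1: compactness.}
Let $\Pi$ be the nearest-point projection onto $\mathcal B$, and put $\tilde F(Y)=F(\Pi Y)-(Y-\Pi Y)$. This function is globally Lipschitz. Rescale to $\Omega_1$ and consider
\[
G(\lambda,X)=\omega X_\theta-R^{-2}D\nabla^2X-\tilde F(Y_*+X)
\]
on the $H^2$ Neumann functions with $m$-fold symmetry. Where a component of $Y$ exceeds its upper bound in $\mathcal B$, the same component of $\tilde F$ is negative. Testing $G=0$ with the excess, for which the $\omega$ term integrates to zero, shows that the excess vanishes. The lower bounds follow in the same way. So the zeros of $G$ are exactly the symmetric solutions of (\ref{rw}) in $\mathcal B$. They are smooth by elliptic regularity.

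Let $E_N$ be the space of symmetric $\mathbb R^3$-valued functions spanned by the Neumann eigenfunctions with eigenvalue at most $N$. Let $G_N:\Lambda\times E_N\to E_N$ be the orthogonal projection of $G$. Both $G$ and $G_N$ commute with rotations. Expansion in eigenfunctions shows that the zeros of either map satisfy
\begin{equation}\label{H2}
\|X\|_{H^2}\le C\|X\|,
\end{equation}
uniformly in $N$ and locally uniformly in $\lambda$.

The linearization $T(\lambda)$ of $G$ at $X=0$ acts on the mode $(n,j)$ by a matrix with determinant $\chi(in\omega,\mu_{n,j}/R^2)$. On axisymmetric modes the determinant is positive, by (\ref{c0}). Thus $T$ is singular only at the \emph{critical points} $(R_{n,j},\omega_c/n)$ with $m\mid n$. Let $\Sigma\subset\Lambda\times L^2$ consist of the zeros of $G$ with $X\neq0$, together with the points $(\lambda,0)$ with $\lambda$ critical. We need the following fact.

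\begin{quote}
$(*)$ Let $\lambda_i\to\lambda\in\Lambda$, and let $X_i\ne0$ be bounded in $L^2$. Suppose that the $(\lambda_i,X_i)$ are zeros of $G$, or zeros of $G_{N_i}$ with $N_i\to\infty$. Then a subsequence converges to a point of $\Sigma$, and only finitely many $X_i$ are axisymmetric.
\end{quote}

Indeed, $H^2$ embeds compactly in the continuous functions. By (\ref{H2}), a subsequence converges uniformly to a zero $X$ of $G(\lambda,\cdot)$. If $X\ne0$, it is not axisymmetric, by Lemma~\ref{slow}. If $X=0$, a subsequence of $X_i/\|X_i\|$ converges uniformly to a nonzero element of $\ker T(\lambda)$. Then $\lambda$ is critical, and this element is not axisymmetric. This proves $(*)$.

Lemmas~\ref{slow} and \ref{fast} give $R\ge\sqrt{d/L}$ and $c/R\le\omega\le L$ at every zero with $X\ne0$. Together with $(*)$, this shows that $\Sigma\cap\{R\le\bar R\}$ is compact for every $\bar R$.

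\medskip\noindent\emph{Step 2: isolating a bounded branch.}
Let $\mathcal C$ be the connected component of $\Sigma$ containing $(R_{m,1},\omega_c/m,0)$. We claim that $R$ is unbounded on $\mathcal C$. Suppose instead that $R<\bar R$ on $\mathcal C$.

A component of a compact metric space is the intersection of the open and closed sets containing it. So $\mathcal C$ lies in a compact set $\mathcal K\subset\Sigma\cap\{R<\bar R\}$ that is open in $\Sigma$. This set is rotation invariant, since rotation orbits are connected. A sufficiently small metric neighbourhood $\mathcal O$ of $\mathcal K$ is bounded and invariant, its closure lies in $\Lambda\times L^2$, and $\Sigma\cap\overline{\mathcal O}=\mathcal K$.

Let $\lambda_1,\dots,\lambda_r$ be the critical points occurring in $\mathcal K$, so that $r\ge1$. By $(*)$ we can fix $N$ so large that $E_N$ contains their kernels, and that every zero of $G_N$ in $\overline{\mathcal O}$ with $X\neq0$ lies in $\mathcal O$ and is not axisymmetric.

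\medskip\noindent\emph{Step 3: counting zeros of given amplitude.}
Write $E_N=E^0\oplus\mathbb C^M$. Here $E^0$ is the axisymmetric part, and rotation by $\vartheta$ multiplies the $k$th complex coordinate by $e^{in_k\vartheta}$, with $n_k\ge1$. Substitute
\[
X=(X^0,\zeta_1^{n_1},\dots,\zeta_M^{n_M}),\qquad \zeta\in\mathbb C^M\setminus\{0\}.
\]
Rotations lift to the free action $\zeta\mapsto e^{i\vartheta}\zeta$. The quotient of $\{(\lambda,X^0,\zeta):(\lambda,X)\in\mathcal O\}$ is an open subset $\mathcal M$ of the oriented manifold $\Lambda\times E^0\times(0,\infty)\times\mathbb{CP}^{M-1}$. For $\delta>0$, the equivariant map
\[
\Gamma_\delta=\big(G_N(\lambda,X),\ \|X\|^2-\delta^2\big)
\]
is a section of a vector bundle over $\mathcal M$. This bundle is a sum of a trivial bundle and complex line bundles, so it is oriented. Its rank is $\dim E_N+1=\dim\mathcal M$.

By Step 2, the zeros of $\Gamma_\delta$ stay in a compact subset of $\mathcal M$ while $\delta$ stays in a compact subset of $(0,\infty)$. The intersection number of $\Gamma_\delta$ with the zero section is therefore independent of $\delta$. It equals $0$, because $\mathcal O$ is bounded and there are no zeros for large $\delta$.

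\medskip\noindent\emph{Step 4: the count at small amplitude.}
Choose small disjoint closed discs $\Lambda_i$ centred at the $\lambda_i$, with $\Lambda_i\times\{0\}\subset\mathcal O$. For small $\delta$, every zero has $\lambda$ in the interior of some $\Lambda_i$. The contribution of $\Lambda_i$ is unchanged by equivariant deformations that create no zero with $\lambda\in\partial\Lambda_i$ or with $\zeta=0$.

First deform $G_N$ linearly to $T(\lambda)X$. This is allowed for small $\delta$, since $T$ is invertible on $\partial\Lambda_i$ and its restriction to $E^0$ is always invertible. Next deform the $E^0$ block, which has positive determinant, to the identity through invertible matrices. Do the same with the complex block of each noncritical angular number.

One block remains, with angular number $n=\omega_c/\omega_i$. The map $(R,\omega)\mapsto(\mu/R^2,n\omega)$ reverses orientation. By (\ref{jac}), the determinant of this block therefore has winding number $-d_i$ on $\partial\Lambda_i$, where $d_i\ge1$ is the number of critical modes. Loops of invertible complex matrices are classified by this winding number. Regarding $\lambda$ as a complex number, we can thus deform the block to
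\[
\mathrm{diag}\big((\overline{\lambda-\lambda_i})^{d_i},1,\dots,1\big).
\]

Let $k_i$ be the coordinate carrying the first entry. The section now has a single zero, at which $\lambda=\lambda_i$, $X^0=0$ and $\zeta_k=0$ for $k\ne k_i$. In the chart $\zeta_{k_i}>0$, the product formula for the degree gives the index
\[
\pm\,d_i\prod_{k\ne k_i}n_k .
\]
The sign is the same for all $i$, because permutations of complex coordinates preserve orientation. The sum of the indices is therefore nonzero, which contradicts Step 3.

Hence $R$ is unbounded on $\mathcal C$, and by connectedness it takes every value above $R_{m,1}$. At a noncritical radius, a point of $\mathcal C$ has $X\ne0$. By Lemma~\ref{slow} it is a rotating wave.

\medskip\noindent\emph{Step 5: critical radii of the disc.}
For a disc, the eigenvalues $\mu_{n,j}$ with fixed $n$ are simple. At a critical point only one $3\times3$ block is singular, and by (\ref{jac}) its kernel is one complex line. Lyapunov--Schmidt reduction gives one equivariant complex equation for $\lambda$ and a complex amplitude. Rotate the amplitude to be real and divide the equation by it. At zero amplitude the result is $\chi$ times a nonvanishing factor, so (\ref{jac}) and the implicit function theorem determine $\lambda$ as a function of the amplitude. The nearby nonzero solutions thus form one curve and its rotations. This is a connected set that accumulates at the critical point.

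Suppose that $\mathcal C$ had no nonzero solution at some $\hat R>R_{m,1}$. Its points at $\hat R$ would be finitely many critical points. The connected set attached to each would lie entirely in $\{R<\hat R\}$ or entirely in $\{R>\hat R\}$. Assigning each critical point to that side would split $\mathcal C$ into two disjoint nonempty relatively open sets. This is impossible, and (a) is proved.

\subsection{Phase singularity and number of waves}

For (b), note first that $V_\theta\not\equiv0$. Otherwise $U=V-D_v\nabla^2V$ would be axisymmetric. So would $W$, which is the unique solution of a linear equation whose data would then be axisymmetric. Testing the catalyst equation with $V_\theta$ now gives
\[
\int UV_\theta=\omega\|V_\theta\|^2>0 .
\]
Hence $\oint U\,dV>0$ on some circle about the axis. By Green's formula, $\oint U\,dV$ is the integral over all points $(U_0,V_0)$ of the winding number of the curve $(U,V)$ around that point. This winding number is therefore positive for some $(U_0,V_0)$ off the curve. It is divisible by $m$ because the curve is traversed $m$ times. On a disc, the contours $U=U_0$ and $V=V_0$ must then meet inside the circle. Such a meeting point is the usual definition of a spiral tip.

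For (c), the test function $r^me^{im\theta}$ gives
\begin{equation}\label{ray}
\mu_{m,1}\le2m(m+1)\le4m^2 .
\end{equation}
So (a) provides a wave for each integer $m\in[k_cR/4,\,k_cR/2)$. The exact order $n$ of its symmetry is a multiple of $m$, and Lemma~\ref{fast} gives $n/m\le4\sqrt{L/d}/k_c$. Each order $n$ therefore arises from a bounded number of these $m$, and at least $cR$ different orders occur. This completes the proof of Theorem~\ref{main}.

\subsection{Effect of hydrogen ion concentration}

We now fix the constants (\ref{par}) and vary $h$.

\begin{theorem}\label{acid}
For the model (\ref{KD}) with the constants (\ref{par}), there is $h_c\in(0.105,0.106)$ with the following properties.
\begin{enumerate}
\item[(i)] For $0<h\le0.39$, condition (N) holds.
\item[(ii)] For $h_c<h\le0.39$, all conclusions of Theorem~\ref{main} hold. For $0<h<h_c$, the equilibrium is linearly stable at every wavenumber.
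\item[(iii)] For $0<h\le0.08$, on any smooth bounded connected domain, every solution with continuous nonnegative initial data and $u\not\equiv0$ initially converges uniformly to the positive equilibrium.
\end{enumerate}
\end{theorem}

Here $\nu=0.005$, $\alpha=200h/7$, $\gamma=250h^2$ and $U_*=(0.095+\sqrt{0.047025})/2$. To within $10^{-6}$,
\[
y_*=0.150926,\qquad W_*=0.872037,\qquad p=0.032963 .
\]

\subsubsection{Absence of stationary patterns}

We have $a=21/(340h)$ and $b=1/(125h^2)$. Take $\ell=1.6$, so that $\ell(\ell-2)=-0.64$. The first part of (N) reads $b/a>0.04$, and in fact $b/a>0.33$ for $h\le0.39$. The Cauchy--Schwarz inequality gives $\sqrt{AB}\ge\sqrt{2\nu p}+\sqrt{ab}\,\kappa$. So it is enough to show that
\[
0.64p-3.2\sqrt{2\nu p}-\big(3.2\sqrt{ab}-0.64a\big)\kappa<S<0.64p+3.2\sqrt{2\nu p}+\big(3.2\sqrt{ab}+0.64a\big)\kappa .
\]
The left side is below $-0.036$, whereas $S\ge W_*-f>-0.028$. The right side decreases with $h$, and at $h=0.39$ it exceeds $0.079+0.393\kappa$. By the arithmetic--geometric mean inequality,
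\[
0.079+0.393\kappa-S\ \ge\ 2\sqrt{0.393\times0.9}-0.314-W_*\ >\ 1.189-1.187>0 .
\]
This proves (i).

\subsubsection{Rotating waves}

Setting $s=0$ in (\ref{H}) gives, with rounded coefficients,
\[
H(0)/h=5.254+67.84h-547.5h^2-2210h^3-29317h^4 .
\]
By Descartes' rule of signs there is exactly one positive root $h_c$. The polynomial exceeds $0.2$ at $h=0.105$ and is below $-0.03$ at $h=0.106$, while the rounding error there is below $0.01$. Hence $0.105<h_c<0.106$.

For $h_c<h\le0.39$ we have $H(0)<0$, and Theorem~\ref{main} applies. For $h<h_c$ we have $H(0)>0$, and so $H(s)>0$ for all $s\ge0$, because $H'>0$ at any zero. The Routh--Hurwitz criterion and (\ref{c0}) then give linear stability. This proves (ii).

At the base value $h=0.3$ of Ref.~\cite{KD}, formula (\ref{H}) gives $H(3.61)<-9$ and $H(4)>7$, so $1.9<k_c<2$. Since $\sqrt{\mu_{1,1}}=1.841\ldots$, every disc of radius at least $0.97$ carries a rotating wave. The disc inscribed in the square simulated there has radius $67.5$. By (\ref{ray}), it carries a wave with $m$-fold symmetry for each $m\le90$.

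\subsubsection{Oscillation death}

The boxes $[0,C]^2\times[0,fC/\nu]$ with $C\ge1$ are invariant, so the solutions in (iii) are global and bounded. The strong maximum principle gives $U>0$ for $t>0$. Since $W$ is bounded, there is $y_0\in(0,y_*)$ such that the reaction term of $U$ is positive for $0<U\le\nu+y_0$. This term is negative for $U\ge1+\nu$. By comparison, $y_0\le y\le1$ after a finite time, and we work from that time on.

Put
\[
\rho=\gamma/\alpha=8.75h,\qquad g=\gamma f=225h^2,\qquad \sigma_1=p+f-W_*=0.06092\ldots,\qquad \sigma=y+\sigma_1 .
\]
For $h\le0.08$ we have $\rho\le0.7$, $g\le1.44$ and $g/(1+\rho)\le1.44/1.7$. The combination $e=\rho x-g\eta-z$ cancels the term $yz$ in (\ref{dev}):
\[
e_t=D_w\nabla^2e+\rho(D_u-D_w)\nabla^2x+g(D_w-D_v)\nabla^2\eta-\gamma(\sigma x-2\nu z).
\]
Define $\Phi$ by $\Phi(0)=0$ and $\Phi'(x)=\sigma x/y$, where $y=y_*+x$. Then $\Phi''=1+\sigma_1y_*/y^2$ is bounded and at least $1$. So the functional
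\[
\mathcal E=\int\left[\rho\,\Phi(x)+\tfrac12e^2+0.23\,\gamma g\,\eta^2\right]
\]
is comparable to $\|X\|^2$. Differentiation gives $d\mathcal E/dt=-\int(\mathcal D+\gamma\mathcal R)$, where
\begin{align*}
\mathcal D={}&\rho D_u\Phi''|\nabla x|^2+0.46\,\gamma gD_v|\nabla\eta|^2+D_w|\nabla e|^2\\
&+\big[\rho(D_u-D_w)\nabla x+g(D_w-D_v)\nabla\eta\big]\cdot\nabla e,\\
\mathcal R={}&\left[\sigma\left(1+\rho+\frac py\right)-\frac{\nu\rho^2}{2}\right]x^2-g(\sigma+0.46-\nu\rho)\,x\eta+g\left(0.46-\frac{\nu g}{2}\right)\eta^2\\
&+2\nu\left(e-\frac{\rho x-g\eta}{2}\right)^2 .
\end{align*}
Completing squares shows that $\mathcal D\ge0$, because
\[
\frac{\rho(D_u-D_w)^2}{4D_u}+\frac{f(D_w-D_v)^2}{1.84\,D_v}<0.09<D_w .
\]

In the first line of $\mathcal R$, use $\sigma p/y=p+p\sigma_1/y$ and $\rho\le0.7$. The coefficient of $x^2$ is then at least
\[
(1+\rho)\,(y+0.0795+0.00117/y).
\]
The coefficient of $\eta^2$ is at least $0.4564g$, and that of $x\eta$ has modulus at most $g(y+0.521)$. Also $1.44/(1.7\times4\times0.4564)<0.464$. So this line is positive definite in $(x,\eta)$ if $0.464(y+0.521)^2<y+0.0795+0.00117/y$. That inequality follows from
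\begin{equation}\label{last}
0.5165y-0.464y^2+0.00117/y>0.0465\qquad(0<y\le1).
\end{equation}
For $y\le0.1$, the left side of (\ref{last}) is at least $0.47y+0.00117/y>0.0468$. On $[0.1,1]$, the concave function $0.5165y-0.464y^2$ exceeds $0.047$ at both endpoints, and hence throughout. This proves (\ref{last}).

It follows that $\mathcal R\ge c|X|^2$ for some $c>0$, so $\mathcal E$ decays exponentially. Parabolic regularity turns this into uniform convergence. This proves (iii) and completes the proof of Theorem~\ref{acid}.

\section{Discussion and Conclusion}

Khan and Dutta \cite{KD} observed rotation in simulations on one domain. For their equations and constants, we have proved that rigidly rotating waves with a phase singularity exist on every disc above the onset radius, for all $h_c<h\le0.39$. This interval contains their base state. It also contains the values of $h$ above $h_c$ at which they saw drift, breakup or target patterns. On a disc, rigidly rotating solutions therefore survive throughout those regimes. The threshold $h_c\approx0.106$ is consistent with the oscillation death they report below $h=0.1$.

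Compared with Scheel's theorem \cite{Sch}, the result needs no closeness to a Hopf point, although it concerns bounded vessels rather than the plane. Compared with the global branches of Refs.~\cite{Dai,GGK,Gha}, it needs no gauge symmetry, so all angular harmonics interact. The topological method is classical \cite{AA,Fie,IMV}. The new ingredient is identity (\ref{id}), which turns the global alternative into existence at prescribed parameters. It uses only the sign of the nonlinear coefficient, in the spirit of the multiplier method of absolute stability theory.

We do not prove that the waves are stable or that their arms are Archimedean, and we do not prove drift or breakup. On a disc, a branch starts with exactly $m$-fold symmetry, but farther along the order may be a multiple of $m$. Global convergence for $0.08<h<h_c$ remains open.

The limit $h\le0.39$ cannot be raised much by the present method. For $h\ge0.46$, the expression in (\ref{c0}) is negative at $\kappa=1$, so the medium has a Turing instability and (N) fails for every $\ell$. Covering the spirals reported up to $h=0.55$ will require an argument that allows for stationary patterns.

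\end{document}
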